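\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\x{\times}
\def\sm{\setminus}
\def\wt{\widetilde}
\def\wh{\widehat}

\title[Spinning discs in moment-angle manifolds]{Spinning discs in moment-angle manifolds and connected sums of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kovyrshina and Panov: if a starshaped $3$-sphere $\K$ on $m$ vertices has exactly two missing edges, and these are disjoint, then the moment-angle manifold $\Z_\K$ is diffeomorphic to a connected sum of $S^3\x S^3\x S^{m-2}$ and products of two spheres. The embedded spheres required by the $h$-cobordism theorem are obtained by rotating discs with the coordinate circles, and the rotation also trivializes their normal bundles. The same argument gives their theorems on chordal and neighbourly spheres.
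\end{abstract}

\maketitle

\section{Introduction}

A simplicial sphere $\K$ is starshaped if it underlies a complete simplicial fan; boundaries of simplicial polytopes are the basic examples. Such a sphere determines a closed smooth manifold $\Z_\K$ with a torus action, its moment-angle manifold~\cite{BP}. A recurring question about these manifolds is which of them are connected sums of products of spheres.

For stacked spheres, such a decomposition goes back to McGavran~\cite{Mc} and Bosio and Meersseman~\cite{BM}, and its smooth version is due to Gitler and L\'opez de Medrano~\cite{GL} and Chen, Fan and Wang~\cite{CFW}. Neighbourly polytopal spheres of odd dimension were also treated in~\cite{GL}. In these cases every summand has two factors. Fan, Chen, Ma and Wang~\cite{FCMW} found a $3$-sphere for which the cohomology ring calls for a summand with three factors, and Iriye~\cite{I} established the diffeomorphism for that example. Kovyrshina and Panov classified the $3$-spheres for which $\Z_\K$ has the cohomology ring of a connected sum of products of spheres~\cite{KP1}. They then proved the following result~\cite[Theorems~4.2 and~5.7]{KP2}, of which we give a simpler proof.

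\begin{theorem}[Theorem~\ref{main}]
Suppose that a starshaped $3$-sphere $\K$ on $m$ vertices has exactly two missing edges, and that they are disjoint. Then $\Z_\K$ is diffeomorphic to a connected sum of $S^3\x S^3\x S^{m-2}$ and products of two spheres.
\end{theorem}

Two further results~\cite[Theorems~5.6 and~6.1]{KP2} come out of the same proof. The first applies to the Barnette and Br\"uckner spheres. A homotopy version of the second, valid without the starshapedness assumption, was obtained in~\cite{MT}.

\begin{theorem}[Theorems~\ref{chordal} and~\ref{neighbourly}]
Let $\K$ be a starshaped sphere other than the boundary of a simplex. Then $\Z_\K$ is diffeomorphic to a connected sum of products of two spheres in each of the following cases:
\begin{itemize}
\item[(a)] $\dim\K=3$, the graph $\K^1$ is chordal, and some vertex is adjacent to all the others;
\item[(b)] $\K$ is neighbourly and $\dim\K$ is odd.
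\end{itemize}
\end{theorem}

Like the earlier proofs, ours follows the scheme of~\cite{GL}: represent homology by submanifolds with trivial normal bundles and apply the $h$-cobordism theorem. The use of $S^3\x S^3$ as one of these submanifolds is due to~\cite{I}. From~\cite{KP2} we take the homology calculations, which we repeat, and the plan of replacing a cycle $S^{2k-1}\x T^l$ by a sphere one circle at a time. The main work in~\cite{KP2} is to carry out this replacement. It is done there by embedding iterated gyrations, smoothing their corners and gluing the normal bundles of the pieces.

We replace that construction by Artin's spinning~\cite{A}, applied in the coordinate open books of~\cite{GL,BLV}. Before using the $j$-th circle, we keep the sphere inside the page $z_j>0$. We turn it into a disc whose boundary lies in $z_j=0$, and only then rotate. The result is a smooth sphere, and its normal bundle is trivial because it is pulled back from the disc (Lemma~\ref{spin}). The initial spheres and $S^3\x S^3$ are given by one formula, and their normal bundles are trivial for the same reason (Lemma~\ref{products}). Thus we need no intersections of quadrics, no separate treatment of polytopes and no homotopy groups of orthogonal groups. We also need no auxiliary manifold bounded by $\Z_\K$, since we work with a half of $\Z_\K$ itself. No result of~\cite{KP1,KP2} is used.

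\section{Preliminaries and notation}

Throughout, $\K$ is a starshaped sphere of dimension $n-1\ge1$ with vertex set $[m]=\{1,\ldots,m\}$. For $J\subset[m]$ we write $\wh J=[m]\sm J$ and denote by $\K_J$ the full subcomplex on~$J$. A \emph{missing face} is a minimal subset $I\notin\K$; it has at least two elements, and $\K_I=\partial\Delta_I$. Homology has integer coefficients. Manifolds are smooth, an embedded sphere is the image of a smooth embedding of a standard sphere, and \emph{framed} means having trivial normal bundle.

By assumption there are vectors $a_1,\ldots,a_m\in\R^n$ such that the cones spanned by $\{a_i\colon i\in I\}$, $I\in\K$, form a complete simplicial fan. In particular, different simplices give cones with disjoint relative interiors. Put
\[
  U(\K)=\bigl\{z\in\C^m\colon\{i\colon z_i=0\}\in\K\bigr\},\qquad
  V=\Bigl\{\lambda\in\R^m\colon\sum_i\lambda_ia_i=0\Bigr\},
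\]
and let $V$ act on $U(\K)$ by $\lambda\cdot z=(e^{\lambda_1}z_1,\ldots,e^{\lambda_m}z_m)$.

\begin{thm}[{\cite[Theorem~6.5.2]{BP}}]
This action is free and proper. The quotient $U(\K)/V$ is a closed smooth manifold of dimension $m+n$, homeomorphic to the moment-angle complex $\Z_\K=\bigcup_{I\in\K}(D^2)^I\x(S^1)^{\wh I}$.
\end{thm}

This defines the smooth structure on $\Z_\K$, and we identify $\Z_\K$ with $U(\K)/V$. For the normal fan of a polytope, the quotient is diffeomorphic to the usual intersection of quadrics~\cite[Theorem~8.4]{P}.

Since $V$ is contractible, a $V$-invariant submanifold of $U(\K)$ is homotopy equivalent to its image in~$\Z_\K$. The action of $V$ preserves the vanishing and the argument of each coordinate. It commutes with complex conjugation in any coordinate and with the coordinate tori $T^J\subset T^m$; we write $S^1_j=T^{\{j\}}$. For $J\subset[m]$ define
\[
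  Y_J=\{z\in\Z_\K\colon z_i\in\R_{>0}\text{ for }i\notin J\}
  =\bigl(U(\K_J)\x\R_{>0}^{\wh J}\bigr)/V.
\]
This is a connected $T^J$-invariant submanifold of dimension $n+|J|$. For $J\subset L$ the torus action gives an open embedding $T^{L\sm J}\x Y_J\to Y_L$. Hence a submanifold framed in $Y_J$ is also framed in~$Y_L$.

The space $U(\K_L)$ deformation retracts onto $\Z_{\K_L}$~\cite[Theorem~4.7.5]{BP}, so $Y_L\simeq\Z_{\K_L}$. Divide $D^2$ into the cells $\{1\}$, $S^1\sm\{1\}$ and the open disc. The product cells of $\Z_{\K_L}$ whose coordinates differ from $1$ exactly in $J$ span a copy of the augmented chain complex of $\K_J$, shifted by $|J|+1$. This gives Hochster's decomposition~\cite[\S4.5]{BP}
\begin{equation}\label{hochster}
  H_p(Y_L)\cong\bigoplus_{J\subset L}\wt H_{p-|J|-1}(\K_J),
\end{equation}
which is compatible with enlarging $L$. If $I\subset J$ is a missing face, the cycle $\partial\Delta_I$ of $\K_J$ corresponds to the cellular cycle $\partial\bigl((D^2)^I\bigr)\x T^{J\sm I}$. After radial projection in~$\C^I$, this becomes the cycle
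\begin{equation}\label{cycle}
  \Bigl\{z\colon\sum_{i\in I}|z_i|^2=1,\quad |z_i|=1\text{ for }i\in J\sm I,\quad z_i=1\text{ for }i\notin J\Bigr\}.
\end{equation}
We denote its class in $H_{|I|+|J|-1}(Y_J)$, defined up to sign, by $[I,J]$.

The complement of $\K_J$ in $\K$ deformation retracts onto $\K_{\wh J}$, so Alexander duality takes the form
\begin{equation}\label{alex}
  \wt H_l(\K_J)\cong\wt H^{n-2-l}(\K_{\wh J}).
\end{equation}

Finally, we recall the operation of \emph{tubing}. Let $A$ and $B$ be disjoint, connected, properly embedded submanifolds of dimension $p\ge2$ in a connected manifold of larger dimension. Join them by an arc whose interior avoids both, and thicken it to a handle $h=[0,1]\x D^p$ with end discs in $A$ and~$B$. Replacing the end discs by $[0,1]\x S^{p-1}$ gives an embedded connected sum $A\#B$, which differs from $A\sqcup B$ by~$\partial h$. If $A$ and $B$ are oriented framed spheres of codimension at least~$2$, then $A\#B$ can be taken to be a framed sphere representing $[A]+[B]$. Indeed, the handle can be twisted to match the orientations, and the framings extend along it after a possible change of sign of one normal vector; compare the lemma in the proof of~\cite[Theorem~1.1]{GL}.

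\section{Circle actions and submanifolds with trivial normal bundles}

Both constructions of this section obtain their framings from the following standard observation.

\begin{lemma}\label{frame}
Let a torus $T$ act smoothly on a manifold, and let $X$ be a compact invariant submanifold. Suppose that a compact contractible set $D\subset X$ meets each orbit in $X$ exactly once, and that the stabilizer of each $x\in D$ acts trivially on the normal space of $X$ at~$x$. Then $X$ is framed.
\end{lemma}

\begin{proof}
Choose a continuous normal frame $e$ over $D$ and put $e(tx)=t\cdot e(x)$ for $t\in T$. This is well defined by the assumption on stabilizers. It is continuous because $T\x D\to X$ is a quotient map. A topologically trivial smooth vector bundle is smoothly trivial.
\end{proof}

\begin{lemma}\label{products}
Let $C=I_1\sqcup\cdots\sqcup I_r$, where $I_1,\ldots,I_r$ are all the missing faces of $\K$ contained in~$C$. Then the product of spheres
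\[
  X_C=\Bigl\{z\in\C^m\colon\sum_{i\in I_s}|z_i|^2=1\text{ for }s=1,\ldots,r,\quad z_i=1\text{ for }i\notin C\Bigr\}
\]
projects to $Y_C$ as a framed embedding, which is a homotopy equivalence.
\end{lemma}

\begin{proof}
We have $U(\K_C)=\prod_s(\C^{I_s}\sm\{0\})$. So $X_C$ is a deformation retract of $U(\K_C)\x\R_{>0}^{\wh C}$, and $X_C\to Y_C$ is a homotopy equivalence.

Let $0\ne\lambda\in V$. We claim that either $\lambda_i\ne0$ for some $i\notin C$, or $\lambda$ is strictly positive or strictly negative on some~$I_s$. Otherwise $\{i\colon\lambda_i>0\}$ and $\{i\colon\lambda_i<0\}$ are subsets of $C$ containing no missing face, so they are two different simplices of~$\K$. The relation
\[
  \sum_{\lambda_i>0}\lambda_ia_i=\sum_{\lambda_i<0}|\lambda_i|a_i
\]
then gives a common point of the relative interiors of their cones, which is impossible.

By the claim, one of the functions $\sum_{i\in I_s}|z_i|^2$ or $z_i$ ($i\notin C$) defining $X_C$ has nowhere vanishing derivative along the curve $t\mapsto(t\lambda)\cdot z$, for any $z\in X_C$. Thus a $V$-orbit meets $X_C$ at most once and has no nonzero tangent vector in common with it. So $X_C\to Y_C$ is an injective immersion of a compact manifold, hence an embedding.

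Now apply Lemma~\ref{frame} with $T=T^C$ and $D=X_C\cap\R^m_{\ge0}$, which is homeomorphic to a product of simplices. The stabilizer of $z\in D$ rotates only those coordinate lines for which $z_i=0$. These lines are tangent to $X_C$, so the stabilizer acts trivially on the normal space.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Spinning]\label{spin}
Let $\Sigma\subset Y_J$ be an embedded sphere of dimension $p$, where $2\le p<\dim Y_J$, and let $j\notin J$. Then the class of $S^1_j\cdot\Sigma\cong S^1\x\Sigma$ in $H_{p+1}(Y_{J\cup j})$ is represented by a framed sphere.
\end{lemma}

\begin{proof}
Since $j$ is a vertex of $\K$, there is a point of $Y_{J\cup j}$ with $z_j=0$. The $V$-orbit over it lies in the hyperplane $z_j=0$, so it has an affine slice containing the $z_j$-direction. This slice gives local coordinates $(z_j,y)\in\C\x\R^q$ on $Y_{J\cup j}$, centred at our point, in which $S^1_j$ rotates $z_j$ and $Y_J$ is given by $z_j\in\R_{>0}$. Here $q=\dim Y_J-1\ge p$.

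Let $S_0$ be a round $(p+1)$-sphere about the origin of $\C\x\R^p\subset\C\x\R^q$, small enough to miss $S^1_j\cdot\Sigma$. Then $S_0=S^1_j\cdot D_0$, where $D_0=S_0\cap\{z_j\in\R_{\ge0}\}$ is a $p$-disc with interior in~$Y_J$. Tube $\Sigma$ to the interior of $D_0$ along a handle $h\subset Y_J$. We obtain a disc $D=D_0\#\Sigma$, together with a diffeomorphism $D\to D_0$ which is the identity near the boundary. Put
\[
  \Sigma'=S^1_j\cdot D.
\]
Near $z_j=0$ this set coincides with $S_0$, and where $z_j\ne0$ it is $S^1\x\operatorname{int}D\subset S^1\x Y_J$. So it is a smooth submanifold, and rotating the diffeomorphism $D\to D_0$ gives a diffeomorphism $\Sigma'\to S_0$.

The disc $D$ meets each $S^1_j$-orbit in $\Sigma'$ exactly once. Stabilizers are trivial except on $\partial D$, where the circle rotates only the $z_j$-direction, which is tangent to~$\Sigma'$. Hence $\Sigma'$ is framed by Lemma~\ref{frame}.

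Finally, with suitable orientations, $\Sigma'$ differs from $S_0\sqcup(S^1_j\cdot\Sigma)$ by the boundary of $S^1_j\cdot h$. Since $S_0$ bounds a ball, $[\Sigma']=[S^1_j\cdot\Sigma]$.
\end{proof}

\begin{prop}\label{spheres}
Let $I$ be a missing face with $|I|\le n$, and let $J\supset I$. Then $[I,J]$ is represented by a framed sphere in~$Y_J$.
\end{prop}

\begin{proof}
We use induction on $|J|$. For $J=I$, take the sphere $X_I$ of Lemma~\ref{products}. Suppose that a sphere $\Sigma\subset Y_J$ represents $[I,J]$, and let $j\notin J$. Then $\Sigma$ is homologous in $Y_J$ to the cycle~\eqref{cycle}. Rotating this homology by $S^1_j$ shows that $S^1_j\cdot\Sigma$ represents $[I,J\cup j]$. Since $3\le\dim\Sigma=|I|+|J|-1<n+|J|$, Lemma~\ref{spin} applies.
\end{proof}

\section{Starshaped spheres: diffeomorphism}

Call a nonempty set $J\subset[m]$ \emph{admissible} if $\wt H_*(\K_J)$ is torsion-free and is spanned by the cycles $\partial\Delta_I$ of the missing faces $I\subset J$. Related conditions are used in~\cite{AP,IK} to decompose moment-angle complexes into wedges of spheres up to homotopy.

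\begin{thm}\label{criterion}
Let $m+n\ge6$, let $v$ be a vertex of $\K$, and let $C\subset[m]\sm v$ be as in Lemma~\ref{products}. Suppose that every $J\subset[m]\sm v$ not contained in $C$ is admissible. Then $\Z_\K$ is diffeomorphic to the connected sum of $X_C\x S^{m+n-\dim X_C}$ and the products
\[
  S^{l+|J|+1}\x S^{m+n-l-|J|-1},
\]
taken $\operatorname{rank}\wt H_l(\K_J)$ times for each such $J$ and each~$l$.
\end{thm}

We allow $C=\varnothing$; then $X_C$ is a point, and the first summand is a sphere which can be omitted. The proof uses a version of~\cite[Theorem~A1.1]{GL} and~\cite[Theorem~2.1]{I}, whose short proof we include.

\begin{lemma}\label{hcob}
Let $N$ be a compact manifold of dimension $d\ge6$, with $N$ and $\partial N$ simply connected. Let $X_0,\ldots,X_k$ be disjoint, closed, simply connected, framed submanifolds of its interior, of codimensions $c_i\ge3$. If $\bigoplus_i\wt H_*(X_i)\to\wt H_*(N)$ is an isomorphism, then the double of $N$ is diffeomorphic to $\#_i\,(X_i\x S^{c_i})$.
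\end{lemma}

\begin{proof}
Join tubular neighbourhoods of the $X_i$ by thickened arcs to form their boundary connected sum $N_0\subset\operatorname{int}N$, and let $W=N\sm\operatorname{int}N_0$. The manifold $\partial N_0=\#_i\,(X_i\x S^{c_i-1})$ is simply connected, hence so is $W$ by van Kampen's theorem. By excision, $H_*(W,\partial N_0)=H_*(N,N_0)=0$. The $h$-cobordism theorem~\cite[Theorem~9.1]{Mi} states that a cobordism of dimension at least $6$ is a product if it and both its ends are simply connected and its homology relative to one end vanishes. So $N\cong N_0$. The double of $N_0$ is the connected sum of the doubles $X_i\x S^{c_i}$ of the manifolds $X_i\x D^{c_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Put $Y=Y_{[m]\sm v}$ and
\[
  N=\{z\in\Z_\K\colon\operatorname{Im}z_v\ge0\}.
\]
Complex conjugation of $z_v$ shows that $\Z_\K$ is the double of $N$, and rotation of $z_v$ gives $\operatorname{int}N\cong Y\x(0,\pi)$. The preimages of $\operatorname{int}N$ and $\partial N$ in $U(\K)$ are obtained from the convex sets $\{\operatorname{Im}z_v>0\}$ and $\{\operatorname{Im}z_v=0\}$ by removing the subspaces $\{z_i=0\text{ for }i\in I\}$, where $I$ is a missing face. These have real codimension at least $2|I|-1\ge3$, so $N$ and $\partial N$ are simply connected.

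By~\eqref{hochster}, $\wt H_*(N)$ is the sum of the groups $\wt H_l(\K_J)$ over nonempty $J\subset[m]\sm v$, placed in degrees $l+|J|+1$. If such a group is nonzero, then $\K_{\wh J}$ is neither empty nor a point, so~\eqref{alex} gives $l\le n-2$ and $|J|\le m-2$. Thus $\wt H_*(N)$ is concentrated in degrees at most $m+n-3$.

By Lemma~\ref{products}, $X_C$ is a simply connected framed submanifold of $Y$, and $\wt H_*(X_C)$ maps isomorphically onto the sum of the summands with $J\subset C$. In particular, $\dim X_C\le m+n-3$.

Choose a basis in each of the remaining groups $\wt H_l(\K_J)$. By admissibility, a basis element is a sum of classes $\pm[I,J]$ with $|I|=l+2\le n$. By Proposition~\ref{spheres}, each term is represented by a framed sphere in $Y_J$, which is then framed in~$Y$. Assign pairwise disjoint open intervals $E\subset(0,\pi)$ to the basis elements. For each element, place its spheres at different levels of $Y\x E$ and tube them into a single framed sphere in $Y\x E$. Place $X_C$ at a level outside all these intervals.

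We have obtained disjoint submanifolds of $N$ satisfying the hypotheses of Lemma~\ref{hcob}, which gives the stated decomposition.
\end{proof}

\section{Three-dimensional spheres}

Here $n=4$ and $m\ge5$, so $m+n\ge6$. Suppose that a vertex $v$ is adjacent to all the others, and let $\varnothing\ne J\subset[m]\sm v$. Then $\K_{\wh J}$ contains $v$ and is connected. By~\eqref{alex},
\begin{equation}\label{three}
  \wt H_l(\K_J)=0\ \text{ for }l\ge2,\qquad
  H_1(\K_J)\cong H^1(\K_{\wh J})\ \text{ is torsion-free}.
\end{equation}
The group $\wt H_0(\K_J)$ is always free and spanned by boundaries of missing edges. A $3$-cycle in the graph $\K^1$ bounds either a triangle of $\K$ or a missing face. Hence $J$ is admissible as soon as $H_1(\K_J)$ is spanned by $3$-cycles of the graph~$\K_J^1$.

\begin{thm}\label{main}
Suppose that a starshaped $3$-sphere $\K$ on $[m]$ has exactly two missing edges, and that they are disjoint. Let $C$ be their union and fix a vertex $v\notin C$. Then there is a diffeomorphism
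\[
  \Z_\K\cong(S^3\x S^3\x S^{m-2})\;\#\;
  \mathop{\#}_{J\subset[m]\sm v,\;J\not\subset C}
  \bigl(S^{|J|+2}\x S^{m-|J|+2}\bigr)^{\#\,b_1(\K_J)},
\]
where $b_1$ is the first Betti number.
\end{thm}

\begin{proof}
Every triple in $C$ contains a missing edge, so the two edges are the only missing faces in $C$, and $X_C=S^3\x S^3$. Each vertex outside $C$, in particular $v$, is adjacent to all other vertices. If $J\subset[m]\sm v$ is not contained in $C$, it contains such a vertex~$u$. The edges at $u$ form a spanning tree of $\K_J$, so $\K_J$ is connected and $H_1(\K_J)$ is spanned by $3$-cycles through~$u$. Thus $J$ is admissible, and by~\eqref{three} only $l=1$ contributes in Theorem~\ref{criterion}.
\end{proof}

A graph is \emph{chordal} if each of its cycles of length at least $4$ has a chord.

\begin{thm}\label{chordal}
Let $\K$ be a starshaped $3$-sphere with chordal graph $\K^1$, having a vertex $v$ adjacent to all the others. Then $\Z_\K$ is diffeomorphic to a connected sum of products of two spheres (the empty sum $S^9$ if $\K=\partial\Delta^4$).
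\end{thm}

\begin{proof}
A chord splits a cycle into two shorter ones, so every $H_1(\K_J)$ is spanned by $3$-cycles. Apply Theorem~\ref{criterion} with $C=\varnothing$.
\end{proof}

\section{Neighbourly simplicial spheres}

An $(n-1)$-sphere is \emph{neighbourly} if any $\lfloor n/2\rfloor$ of its vertices span a simplex.

\begin{thm}\label{neighbourly}
Let $\K\ne\partial\Delta^n$ be a neighbourly starshaped sphere of odd dimension $n-1$. Then $\Z_\K$ is diffeomorphic to a connected sum of products of two spheres.
\end{thm}

\begin{proof}
Write $n=2q+2$. Since $m\ge n+2$, we have $m+n\ge6$. Fix a vertex $v$ and let $\varnothing\ne J\subset[m]\sm v$. The complexes $\K_J$ and $\K_{\wh J}$ contain the $q$-skeleta of the simplices on their vertex sets, so their reduced homology vanishes below degree~$q$. By~\eqref{alex}, $\wt H_*(\K_J)$ is concentrated in degree $q$, where it is isomorphic to the torsion-free group $\wt H^q(\K_{\wh J})$. The $q$-cycles of $\K_J$ are spanned by the boundaries of $(q+2)$-element subsets of $J$, each of which is a simplex or a missing face. So $J$ is admissible, and Theorem~\ref{criterion} applies with $C=\varnothing$.
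\end{proof}

\end{document}
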